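\documentclass{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Pot}{Pot}
\DeclareMathOperator{\gr}{gr}
\def\Lotimes{\overset{L}{\otimes}}
\def\ZZ{\mathbb Z}
\def\Cscr{\mathcal C}
\def\Pscr{\mathcal P}
\def\Qscr{\mathcal Q}
\def\Xscr{\mathcal X}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem*{definitionA}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\title{The quivers of three-dimensional Calabi-Yau algebras}
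\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the finite quivers that carry a $3$-Calabi-Yau algebra, and we prove
that on each of them a very general superpotential of large order defines such an algebra.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
Let $k$ be a field. Following Ginzburg \cite{Gi}, a homologically smooth $k$-algebra
$A$ is called \emph{$d$-Calabi-Yau} if
\[
\RHom_{A^e}(A,A\otimes A)\cong\Sigma^{-d}A
\]
in the derived category of bimodules. By a \emph{complete algebra with quiver $Q$} we
mean the quotient of the completed path algebra $\widehat{kQ}$ by a closed ideal
contained in the square of the arrow ideal. For such algebras the definition is read
with completed tensor products, as in \cite{KY,VdB}.

A \emph{superpotential} $W$ on a finite quiver $Q$ is a linear combination of cycles,
taken up to rotation. Its \emph{Ginzburg algebra} $\Gamma(W)$ is the path algebra on
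the arrows $a$ of $Q$, reversed arrows $a^\ast$ and loops $z_i$ at the vertices, placed
in cohomological degrees $0$, $-1$ and $-2$. The differential is
\[
da=0,\qquad da^\ast=\partial_aW,\qquad dz_i=\sum_a e_i[a,a^\ast]e_i,
\]
where $\partial_aW=\sum_{W=xay}yx$. The \emph{Jacobi algebra} of $W$ is $H^0\Gamma(W)$.
Borrowing a word from Bocklandt \cite{Bo}, we call $W$ \emph{good} if $\Gamma(W)$ has no
other cohomology. The Jacobi algebra is then $3$-Calabi-Yau.

\medskip

Van den Bergh \cite{VdB} proved that, over an algebraically closed field of
characteristic zero, every complete $3$-Calabi-Yau algebra comes from a good
superpotential on its quiver. The graded case is due to Bocklandt \cite{Bo}. These
theorems give the form of a Calabi-Yau algebra, but they do not say which quivers and
which superpotentials occur.

In dimension two the corresponding quivers are known: they are the doubles of the
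non-Dynkin quivers \cite{Bo}. In dimension three Bocklandt showed that, for a given
quiver and a given degree, either no superpotential is good or almost all of them are. He
found constraints on the quiver, and he listed the good degrees for the simplest
quivers. Further examples come from the McKay correspondence \cite{Gi}, from
consistent dimer models \cite{Br} and from Calabi-Yau completions \cite{Ke,HIO}.
Quivers with at most four vertices have been studied under the hypothesis of
polynomial growth \cite{GR,GLNW}. To our knowledge no characterization of the quivers
of $3$-Calabi-Yau algebras has been given. We show that there is a very simple one.

\begin{definitionA}
An arrow is \emph{splitting} if another arrow has the same source, and \emph{merging}
if another arrow has the same target. A finite quiver is \emph{admissible} if it is
strongly connected, it has at least one arrow, and every arrow is splitting or merging.
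\end{definitionA}

The \emph{period} of a strongly connected quiver is the greatest common divisor of the
lengths of its cycles. Here are our main results.

\begin{theoremA}[see \S\ref{sec:proof}]
For a finite connected quiver $Q$ the following are equivalent.
\begin{enumerate}
\item There is a complete $3$-Calabi-Yau algebra with quiver $Q$.
\item $Q$ is admissible.
\item $Q$ is strongly connected with at least one arrow, and for every sufficiently
large multiple $N$ of its period it has a good superpotential which is a sum of cycles
of length $N$.
\end{enumerate}
\end{theoremA}

Thus a strongly connected quiver with at least one arrow fails to carry a
$3$-Calabi-Yau algebra for one reason only: some arrow is both the only way out of its
source and the only way into its target. There is no condition on the Euler form or on
the spectrum of the adjacency matrix, and the answer does not depend on $k$. For
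instance the double of every Dynkin quiver with at least three vertices occurs.

\begin{theoremB}[see \S\ref{sec:generic}]
Let $Q$ be admissible and let $N$ be a sufficiently large multiple of its period. The
good superpotentials which are homogeneous of length $N$ form a countable intersection
of non-empty Zariski open sets. Every formal superpotential whose lowest order term
lies in this intersection is good.
\end{theoremB}

So for superpotentials of large order the converse of Van den Bergh's theorem holds
very generally, on every quiver on which it can hold at all. The same construction
shows that every superpotential, good or not, is the restriction of a good one.

\begin{theoremC}[see \S\ref{sec:contraction}]
Let $W_0$ be a formal superpotential without linear terms on an arbitrary finite quiver
$Q$. There is a good formal superpotential $W$ on a quiver with one more vertex $o$,
such that deleting $o$ from the completed Ginzburg algebra of $W$ gives that of $W_0$.
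In particular the completed Jacobi algebra of $W_0$ is $A/\overline{Ae_oA}$ for a
$3$-Calabi-Yau algebra $A$.
\end{theoremC}

Quotients of this form are the contraction algebras of Donovan and Wemyss \cite{DW}
when $A$ comes from a threefold. For quivers with one vertex, the Jacobi algebras which
arise from threefolds are described in \cite{BW,Bi}. Theorem C says that nothing is
excluded once the geometric origin of $A$ is given up.

\medskip

Our superpotentials have the form
\[
W=u_1v_1+\cdots+u_mv_m,
\]
where the $u_j$ and $v_j$ are the relations of an auxiliary algebra $B$ of global
dimension two. We show that $W$ is good as soon as $\Hom$ and $\Ext^1$ from the
one-dimensional graded $B$-modules to $B$ vanish. This removes the main difficulty with
superpotentials, which is that their derivatives cannot be chosen independently. The
relations of $B$ are subject to no cyclic symmetry, and we can design them by hand.

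The motivation comes from Keller's Calabi-Yau completion of $B$ \cite{Ke}, and from the
$2$-representation infinite algebras of \cite{HIO}. The completion has one new arrow
for each relation of $B$. If quadratic terms pairing the new arrows are added to its
superpotential and then split off as in \cite{DWZ}, what remains is $\pm W$. Our proof is
direct and does not use this description. The construction of $B$ uses words without
overlaps and the Golod-Shafarevich inequality, in the spirit of Anick \cite{An}. For the
matrix form of that inequality see \cite{EE,GR,CT}.

Let us also say what is not proved. We do not determine the good superpotentials of a
given small degree, and we say nothing about which quivers carry noetherian
Calabi-Yau algebras. Admissibility is necessary in every dimension $d\ge 2$, but we do
not know whether it is sufficient for any $d\ge 4$.

\medskip

The paper is organized as follows. Section~\ref{sec:good} contains elementary
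properties of good superpotentials, and \S\ref{sec:necessary} shows that admissibility is
necessary. In \S\ref{sec:products} we pass from algebras of dimension two to
superpotentials, and in \S\ref{sec:markings} we produce such algebras from combinatorial
data which we call markings. In \S\ref{sec:proof} we find a marking on every admissible
quiver, which proves Theorem A. Theorems B and C are proved in \S\ref{sec:further}.
A lemma on paths without overlaps is deferred to Appendix~\ref{app:overlap}.

\section{Notation and conventions}
Quivers are finite. An arrow $a$ has source $s(a)$ and target $t(a)$, and paths are
composed from left to right, so that $a=e_{s(a)}ae_{t(a)}$. The length of a path $p$ is
$|p|$. We put $l=\bigoplus_{i\in Q_0}ke_i$.

Path algebras are graded by giving the arrows positive integer degrees. Except in
\S\ref{sec:contraction} the reader may take all of these to be $1$. The word
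\emph{degree} refers to this grading unless we say ``cohomological''.

If $r\in e_ikQe_j$ is a combination of paths of positive length, we put $s(r)=i$,
$t(r)=j$, and we define ${}_ar$ and $r_b$ by
\[
r=\sum_{s(a)=i}a\cdot{}_ar=\sum_{t(b)=j}r_b\cdot b .
\]

For a locally finite graded $l$-bimodule $X$ let $h_X$ be the matrix of power series
with entries $\sum_m\dim(e_iX_me_j)T^m$. For a finite family $F$ of homogeneous
elements, each having a source and a target, let $F(T)$ be the matrix whose $(i,j)$ entry
is the sum of the $T^{\deg f}$ over the members $f$ going from $i$ to $j$. Inequalities
between such matrices are meant coefficientwise.

A family of paths of positive length is \emph{overlap-free} if, whenever two occurrences
of members of the family in some path share a position, they are the same occurrence of
the same member. In particular the members are distinct, and none is a subpath of another.

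\section{Good superpotentials}
\label{sec:good}
All cycles in our superpotentials have length at least $2$. For a formal
superpotential $W$ we write $\widehat\Gamma(W)$ for the completed Ginzburg algebra, and we call
$W$ good if $\widehat\Gamma(W)$ has cohomology only in cohomological degree zero.

When we say that $W$ is homogeneous of degree $N$, it is understood that $N>\deg a$ for
all arrows $a$. Then $\Gamma(W)$ is graded by $\deg a^\ast=N-\deg a$ and $\deg z_i=N$. Its
graded components are finite dimensional complexes, and $\widehat\Gamma(W)$ is their
product. So in this case the two meanings of ``good'' agree.

We use the following theorem, which is due to Ginzburg \cite{Gi}, Keller and Van den
Bergh \cite[Thm.\ 6.3 and Appendix]{Ke} and, in the completed case, Keller and Yang
\cite[Appendix]{KY}.

\begin{theorem}
\label{thm:cy}
The DG-algebra $\Gamma(W)$ is homologically smooth and $3$-Calabi-Yau, and so is
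$\widehat\Gamma(W)$ in the topological sense. Hence the (completed) Jacobi algebra of a
good superpotential is $3$-Calabi-Yau.
\end{theorem}

\begin{lemma}
\label{lem:higher}
Let $W$ be good and homogeneous of degree $N$, and let $W'$ be a formal combination of
cycles of degree $>N$. Then $W+W'$ is good.
\end{lemma}
\begin{proof}
The differential of $\widehat\Gamma(W+W')$ is $d=d_0+d'$, where $d_0$ is the differential
of $\widehat\Gamma(W)$ and $d'$ strictly raises the degree. Let $\xi\ne 0$ be a cocycle of
negative cohomological degree. Its component of lowest degree is a $d_0$-cocycle, hence
equal to $d_0\eta$ for some $\eta$ of the same degree. Then $\xi-d\eta$ is a cocycle
which starts in a higher degree. Repeating this, we write $\xi$ as the differential of a
convergent series.
\end{proof}

The next lemma is the reason for Bocklandt's alternative. Let $\Pot_N(Q)$ be the finite
dimensional space of homogeneous superpotentials of degree $N$.

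\begin{lemma}
\label{lem:open}
The good elements of $\Pot_N(Q)$ form a countable intersection of Zariski open sets.
\end{lemma}
\begin{proof}
The component of degree $m$ of $\Gamma(W)$ is a finite dimensional complex. Its terms do
not depend on $W$, and its differential depends polynomially on $W$. So the vanishing of
its cohomology in negative cohomological degrees is an open condition on $W$.
\end{proof}

\section{Necessary conditions}
\label{sec:necessary}
\begin{proposition}
\label{prop:necessary}
Let $A$ be a complete $d$-Calabi-Yau algebra with connected quiver $Q$, where $d\ge2$.
Then $Q$ is admissible.
\end{proposition}
\begin{proof}
Let $S'_j$ and $S_j$ be the simple left and right modules at the vertex $j$, and let
\[
F:\qquad\cdots\to F_2\to\bigoplus_{t(b)=j}Ae_{s(b)}\to Ae_j
\]
be the minimal projective resolution of $S'_j$. It is finite, with finitely generated
terms, because $A$ is homologically smooth. The Calabi-Yau property gives
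$\RHom_A(S'_j,A)\cong\Sigma^{-d}S_j$. So $\Hom_A(F,A)$ is, up to shift, the minimal
projective resolution of $S_j$. In particular $S_j$ has projective dimension $d$, so
that some arrow leaves $j$, and the map
\begin{equation}
\label{eq:injective}
e_jA\to\bigoplus_{t(b)=j}e_{s(b)}A:x\mapsto(bx)_b
\end{equation}
is injective.

If $Ae_i$ is a summand of a term of $F$, then there is a path from $i$ to $j$. Let $a$
be an arrow with source $j$. Then $e_{t(a)}A$ is a summand of the term of homological
degree one in the minimal resolution of $S_j$, so $Ae_{t(a)}$ is a summand of $F_{d-1}$.
Hence every arrow lies on a cycle. As $Q$ is connected, it is strongly connected.

Suppose that $a:i\to j$ is neither splitting nor merging. Since $a$ is the only arrow
with target $j$, left multiplication by $a$ is an injection $e_jA\to e_iA$ by
\eqref{eq:injective}. Since $a$ is the only arrow with source $i$, its image is the
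radical of $e_iA$. Thus $S_i$ has projective dimension at most one, a contradiction.
\end{proof}

\section{Superpotentials from algebras of dimension two}
\label{sec:products}
\subsection{Testing goodness on a quotient}
Let $W$ be homogeneous of degree $N$, with Jacobi algebra $A$. Put
$W_{ab}=(\partial_aW)_b$. Thus $\sum_{a,b}aW_{ab}b$ is the sum of all rotations of the
terms of $W$, a cycle of length $\ell$ contributing $\ell$ rotations.

Let $B$ be the quotient of $A$ by a graded ideal contained in $A_{>0}$. For every vertex
$j$ we have a complex
\begin{equation}
\label{eq:complex}
0\to Be_j\xrightarrow{\ \iota\ }\bigoplus_{s(a)=j}Be_{t(a)}
\xrightarrow{\ H\ }\bigoplus_{t(b)=j}Be_{s(b)}\xrightarrow{\ \mu\ }Be_j\to 0
\end{equation}
with $\iota(x)=(xa)_a$, $H((y_a)_a)=(\sum_ay_aW_{ab})_b$ and $\mu((x_b)_b)=\sum_bx_bb$.
The following criterion is an elementary relative of Iversen's amplitude inequality
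\cite{Iv}.

\begin{proposition}
\label{prop:test}
Assume that for every $j$ the map $\iota$ is injective and $\ker H$ is the image of
$\iota$. Then $W$ is good.
\end{proposition}
\begin{proof}
Put $\Gamma=\Gamma(W)$, and let $V$ be the $l$-bimodule spanned by the $a$, $a^\ast$ and
$z_i$. As a left DG-module, $\Gamma_{>0}=\Gamma\otimes_lV$ is semi-free. So the cone of
$\Gamma\otimes_lV\to\Gamma$ is a semi-free resolution of $l$.

View $B$ as a right DG-module over $\Gamma$ and tensor it with this resolution. The
$a^\ast$ and $z_i$ act as zero on $B$. We find that $B\Lotimes_\Gamma l$ is, up to signs,
the sum over $j$ of the complexes \eqref{eq:complex}, placed in cohomological degrees
$-3,\dots,0$. By hypothesis its cohomology consists of $l$ in cohomological degree $0$
and of some graded module $F$ in cohomological degree $-1$.

The generators of the minimal semi-free resolution of $B$ are given by this cohomology.
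As $\Gamma$ vanishes in positive cohomological degrees, that resolution is the cone of a
map of right DG-modules
\[
f:F\otimes_l\Gamma\to\Gamma,\qquad f(F)\subset(kQ)_{>0},
\]
where $F$ is now placed in cohomological degree $0$. For $m>0$ we have $H^{-m}(B)=0$, so
$H^{-m}(f)$ is surjective. Therefore $H^{-m}\Gamma=A_{>0}\cdot H^{-m}\Gamma$. Since
$H^{-m}\Gamma$ lives in non-negative degrees, it is zero.
\end{proof}

\subsection{Products of relations}
Let $R=\{u_1,\dots,u_m,v_1,\dots,v_m\}$ be a family of homogeneous elements of $kQ$, each
a combination of parallel paths of length at least $2$. Assume that
\[
t(u_\nu)=s(v_\nu),\qquad t(v_\nu)=s(u_\nu),\qquad\deg u_\nu+\deg v_\nu=N
\]
for all $\nu$, where $N>\deg a$ for all arrows $a$. Put $u_\nu^\dagger=v_\nu$,
$v_\nu^\dagger=u_\nu$ and $B=kQ/(R)$. For every vertex $j$ consider the complexes
\begin{gather}
0\to\bigoplus_{t(r)=j}Be_{s(r)}\xrightarrow{\ D\ }\bigoplus_{t(b)=j}Be_{s(b)},
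\label{eq:dim}\\
0\to Be_j\xrightarrow{\ \iota\ }\bigoplus_{s(a)=j}Be_{t(a)}\xrightarrow{\ D'\ }
\bigoplus_{s(r)=j}Be_{t(r)},
\label{eq:depth}
\end{gather}
where $r$ runs through $R$ and
\[
D((x_r)_r)=\Bigl(\sum_rx_r\,r_b\Bigr)_b,\qquad
D'((y_a)_a)=\Bigl(\sum_ay_a\cdot{}_ar\Bigr)_r .
\]
Exactness of \eqref{eq:dim} says that $R$ is a minimal set of relations and that $B$ has
global dimension at most two. Exactness of \eqref{eq:depth} says that $\Hom$ and $\Ext^1$
vanish from the one-dimensional graded right module at $j$ to $B$.

\begin{theorem}
\label{thm:products}
If \eqref{eq:dim} and \eqref{eq:depth} are exact for all $j$, then
$W=\sum_\nu u_\nu v_\nu$ is good.
\end{theorem}
\begin{proof}
We compute $W_{ab}$ modulo $(R)$. Take a path occurring in $u_\nu$ and cut it into two
paths $u'u''$ of positive length. The corresponding rotations of $u_\nu v_\nu$ add up to a
scalar multiple of $u''v_\nu u'$. After the first and the last arrow are removed, the
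result still lies in $(R)$. The same holds for cuts inside $v_\nu$. The remaining
rotations add up to $u_\nu v_\nu+v_\nu u_\nu$. Hence
\begin{equation}
\label{eq:hessian}
W_{ab}\equiv\sum_{r\in R}{}_ar\cdot(r^\dagger)_b\pmod{(R)} .
\end{equation}
It follows that $\partial_aW\equiv\sum_r{}_ar\cdot r^\dagger\equiv0$, so $B$ is a
quotient of the Jacobi algebra of $W$.

The involution $r\mapsto r^\dagger$ identifies the target of $D'$ with the source of
$D$, and \eqref{eq:hessian} says that $H=D\circ D'$ in \eqref{eq:complex}. As $D$ is
injective, $\ker H=\ker D'$. Now apply Proposition~\ref{prop:test}.
\end{proof}

\section{Markings}
\label{sec:markings}
\subsection{The definition}
Fix a vertex $o$. Suppose that we are given the following.
\begin{itemize}
\item For each vertex $i$, a finite set $\Pscr_i$ of paths of positive length from $i$
to $o$. We put $\Pscr^+_j=\{ap\mid s(a)=j,\ p\in\Pscr_{t(a)}\}$.
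\item For each vertex $j$, a finite set $\Qscr_j$ of paths of positive length with
target $j$.
\item For each $j$, a cycle $m_p$ at $o$ for every $p\in\Pscr_j^+$, and a path $n_q$ from
$o$ to $s(q)$ for every $q\in\Qscr_j$.
\end{itemize}
Let $\Cscr$ be the family of all $m_p$ and $n_q$, whose members we call \emph{markers}. A
path is \emph{reduced} if it contains no marker. The reduced paths form a basis of
$E=kQ/(\Cscr)$. Put
\[
u_j=\sum_{p\in\Pscr_j^+}p\,m_p,\qquad v_j=\sum_{q\in\Qscr_j}n_q\,q .
\]
Thus $u_j$ goes from $j$ to $o$, and $v_j$ goes from $o$ to $j$. We also need the right
$E$-modules
\[
M_j=\coker\Bigl(e_jE\xrightarrow{\ \kappa_j\ }\bigoplus_{q\in\Qscr_j}e_{s(q)}E\Bigr),
\qquad\kappa_j(y)=(qy)_q .
\]

\begin{definition}
\label{def:marking}
These data are a \emph{marking of degree $N$} if the following hold.
\begin{enumerate}
\item[(M0)] The $u_j$ and $v_j$ are homogeneous with $\deg u_j+\deg v_j=N$, and
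$N>\deg a$ for all arrows $a$.
\item[(M1)] The family $\Cscr$ is overlap-free.
\item[(M2)] The maps $\kappa_j$ are injective.
\item[(M3)] If $X$ is $E$ or one of the $M_j$, and $0\ne x\in Xe_i$, then $xp\ne0$ for
some $p\in\Pscr_i$.
\end{enumerate}
\end{definition}

\begin{theorem}
\label{thm:marking}
For every marking the superpotential $W=\sum_{j\in Q_0}u_jv_j$ is good.
\end{theorem}

In the rest of this section we fix a marking, we let $R$ be the family of all $u_j$ and
$v_j$, and we put $B=kQ/(R)$. By Theorem~\ref{thm:products} it is enough to show that
\eqref{eq:dim} and \eqref{eq:depth} are exact. This is done in
Lemmas~\ref{lem:gr} and~\ref{lem:depth}.

\subsection{A model in which the markers are letters}
For each marker $c$ adjoin freely to $E$ a new arrow $[c]$ with the same source, target
and degree as $c$. Let $G$ be the quotient of the resulting algebra by the relations
\[
\sum_{p\in\Pscr^+_j}p\,[m_p]=0,\qquad\sum_{q\in\Qscr_j}[n_q]\,q=0\qquad(j\in Q_0).
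\]
Let $G^r$ be the part of $G$ spanned by the words with exactly $r$ new arrows. The
relations are linear in the new arrows. So $G$ is the tensor algebra over $G^0=E$ of the
bimodule $G^1$, and $G^{r+1}=G^r\otimes_EG^1$. Each new arrow occurs in just one
relation. Hence for every right $E$-module $X$ we have, up to shifts of the grading,
\begin{equation}
\label{eq:step}
X\otimes_EG^1=\bigoplus_j\bigl(\coker\rho_j^X\otimes_ke_oE\bigr)\ \oplus\
\bigoplus_j\bigl(Xe_o\otimes_kM_j\bigr),
\end{equation}
where
\[
\rho^X_j:Xe_j\to\bigoplus_{p\in\Pscr_j^+}Xe_o,\qquad x\mapsto(xp)_p .
\]

Let $\Xscr$ be the class of direct sums of shifted copies of the right modules $e_iE$ and
$M_j$. Condition (M3) holds for every $X\in\Xscr$.

\begin{lemma}
\label{lem:model}
Each $G^r$ belongs to $\Xscr$, and $h_G=(1-Q_1(T)+R(T))^{-1}$.
\end{lemma}
\begin{proof}
The first claim follows from \eqref{eq:step} by induction on $r$.

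Let $X\in\Xscr$ and $0\neq x\in Xe_j$. By (M3) there is an arrow $a$ with $xa\ne0$. By
(M3) again there is $p\in\Pscr_{t(a)}$ with $xap\ne0$. So $\rho_j^X$ is injective. Using
this and (M2), we read off from \eqref{eq:step} that
\begin{equation}
\label{eq:recursion}
h_{G^{r+1}}=h_{G^r}\,\bigl(\Cscr(T)-R(T)\bigr)\,h_E .
\end{equation}

Next we compute $h_E$. A reduced path followed by an arrow is either reduced, or it is
$xc$ for a unique reduced path $x$ and a unique marker $c$. Conversely, by (M1), removing
the last arrow from any such $xc$ leaves a reduced path. Thus
$h_EQ_1(T)=h_E-1+h_E\Cscr(T)$, that is,
\[
h_E^{-1}=1-Q_1(T)+\Cscr(T).
\]
Summing \eqref{eq:recursion} over $r$ gives $h_G=(h_E^{-1}-\Cscr(T)+R(T))^{-1}$, which is
the second claim.
\end{proof}

\subsection{Comparison with the model}
Let $J$ be the ideal of $B$ generated by the markers, and put
$\gr B=\bigoplus_rJ^r/J^{r+1}$. Since $J^r$ vanishes in degrees $<r$, the filtration is
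finite in each degree. We have $B/J=E$. Sending $[c]$ to the class of $c$ in $J/J^2$
defines a surjection $G\to\gr B$.

\begin{lemma}
\label{lem:gr}
The map $G\to\gr B$ is an isomorphism, and \eqref{eq:dim} is exact.
\end{lemma}
\begin{proof}
Let $K$ be the sum over $j$ of the kernels of the maps $D$. As for any graded algebra
given by a quiver with relations, the sequence
\[
0\to Ke_j\to\bigoplus_{t(r)=j}Be_{s(r)}\xrightarrow{\ D\ }\bigoplus_{t(b)=j}Be_{s(b)}
\xrightarrow{\ \mu\ }Be_j\to ke_j\to0
\]
is exact. Therefore $h_B(1-Q_1(T)+R(T))=1+h_K$. By Lemma~\ref{lem:model},
\[
h_B=(1+h_K)\,h_G\ge h_G+h_K .
\]
On the other hand $h_B=h_{\gr B}\le h_G$. So $K=0$ and $h_{\gr B}=h_G$.
\end{proof}

\begin{lemma}
\label{lem:depth}
The complex \eqref{eq:depth} is exact.
\end{lemma}
\begin{proof}
We first make two observations.

\smallskip
(a) \emph{If $0\ne x\in Be_i$, then $xp\ne0$ for some $p\in\Pscr_i$.} Indeed, choose $r$
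with $x\in J^r\setminus J^{r+1}$. The class of $x$ is a non-zero element of
$G^r\in\Xscr$, to which (M3) applies.

\smallskip
(b) \emph{If $\xi_p\in Be_o$ and $\sum_{p\in\Pscr_j^+}\xi_pm_p=0$, then there is
$x\in Be_j$ with $\xi_p=xp$ for all $p\in\Pscr^+_j$.} We may assume that the $\xi_p$ are
homogeneous and that $\deg\xi_p+\deg m_p$ does not depend on $p$. Suppose that all $\xi_p$
lie in $J^r$, with classes $\bar\xi_p\in G^r$. Then $\sum_p\bar\xi_p[m_p]=0$ in
$G^{r+1}=G^r\otimes_EG^1$. By \eqref{eq:step} this means that $(\bar\xi_p)_p$ lies in the
image of $\rho_j^{G^r}$. So there is a homogeneous $x\in J^re_j$ such that
$\xi_p-xp\in J^{r+1}$ for all $p$. As $xu_j=0$, the elements $\xi_p-xp$ again satisfy the
hypothesis. The filtration is finite in each degree, so (b) follows by iteration.

\smallskip
The paths in $\Pscr_j$ have positive length, so (a) shows that $\iota$ is injective. Now
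let $(y_a)_a\in\ker D'$. The component of $D'((y_a)_a)$ indexed by $u_j$ gives
\[
\sum_{s(a)=j}\ \sum_{p\in\Pscr_{t(a)}}(y_ap)\,m_{ap}=0 .
\]
By (b) there is $x\in Be_j$ such that $(y_a-xa)p=0$ for all $a$ with source $j$ and all
$p\in\Pscr_{t(a)}$. By (a) we get $y_a=xa$.
\end{proof}

This proves Theorem~\ref{thm:marking}.

\section{Proof of Theorem A}
\label{sec:proof}
In this section $Q$ is an admissible quiver with $n$ vertices and period $\pi$, graded by
path length. We construct a marking of degree $N$ for every sufficiently large multiple
$N$ of $\pi$. Recall that the lengths of any two parallel paths are congruent modulo $\pi$.

\subsection{Two distinguished arrows}
\begin{lemma}
\label{lem:arrows}
\begin{enumerate}
\item Every cycle of positive length contains a splitting arrow and a merging arrow.
Every path of length $n$ contains a splitting arrow.
\item There are a splitting arrow $\beta$ and a merging arrow $\alpha\ne\beta$ with
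$t(\beta)=s(\alpha)$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) If a simple cycle has no splitting arrow, or no merging arrow, then by strong
connectivity it is all of $Q$. Its arrows are then neither splitting nor merging, which
is excluded. Every cycle of positive length, and every path of length $n$, contains a
simple cycle.

(2) If $n=1$ there are at least two loops, and any two of them will do. If $n>1$, take a
simple cycle of length at least $2$. Start at a splitting arrow on it, and let $\alpha$ be
the first merging arrow met after that. The arrow $\beta$ preceding $\alpha$ is either the
one we started from or it is not merging. In both cases it is splitting.
\end{proof}

We fix such $\alpha$ and $\beta$, and we put $o=s(\alpha)$. Since $\alpha$ is merging,
every vertex is the target of an arrow other than $\alpha$. So every vertex is the target
of paths of all lengths which avoid $\alpha$.

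\subsection{The marking}
Let $\Pscr_i$ be the set of all paths from $i$ to $o$ whose length is between $1$ and $3n$.

For each arrow $b$ choose a path of length $n$ which avoids $\alpha$ and ends at $s(b)$.
It contains a splitting arrow $\beta_b$. Let $q_b$ be the part of the path which comes
after $\beta_b$, followed by $b$. Then $1\le|q_b|\le n$, the last arrow of $q_b$ is $b$,
and $q_b$ avoids $\alpha$ if $b\ne\alpha$. Put
\[
\Qscr_j=\{q_b\mid t(b)=j\}.
\]
None of these choices depends on $N$.

Let $N$ be a large multiple of $\pi$. For each $j$ choose an integer $d_j$ with
$|d_j-N/2|\le\pi$ which is congruent modulo $\pi$ to the lengths of the paths from $j$ to
$o$. We look for markers of the form
\begin{align*}
m_p&=w_p\,\beta,&|m_p|&=d_j-|p|&&(p\in\Pscr_j^+),\\
n_{q_b}&=w_b\,\beta_b,&|n_{q_b}|&=N-d_j-|q_b|&&(t(b)=j),
\end{align*}
where $w_p$ and $w_b$ are paths with source $o$. The number of these paths and their
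targets do not depend on $N$. Their prescribed lengths lie in the correct classes modulo
$\pi$ and tend to infinity with $N$. So for large $N$, by Lemma~\ref{lem:code}, we can
choose the $w_p$ and $w_b$ to be an overlap-free family of paths which begin with
$\alpha$ and have length greater than $n$.

Let us rename this family $(w_\nu)_\nu$. The markers are then the paths $w_\nu b_\nu$,
where
\begin{equation}
\label{eq:last}
\text{$w_\nu$ begins with $\alpha$, and $b_\nu$ is a splitting arrow different from $\alpha$.}
\end{equation}

Condition (M0) holds by construction. For (M1), suppose that two occurrences of markers
share a position. One of them starts inside the other, with the arrow $\alpha$. By
\eqref{eq:last} it does not start at the last arrow of the other. So the two paths of the
form $w_\nu$ share a position, and the occurrences are the same.

For (M2) choose $b\ne\alpha$ with $t(b)=j$. Since $q_b$ avoids $\alpha$, no occurrence of
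a marker can start inside $q_b$. So $q_by$ is reduced for every reduced path $y$ with
source $j$, and $\kappa_j$ is injective.

It remains to check (M3). We do this in the next two lemmas.

\begin{lemma}
\label{lem:escape}
If $0\ne x\in Ee_i$, then $xp\ne0$ for some path $p$ from $i$ to $o$ with
$1\le|p|\le2n$.
\end{lemma}
\begin{proof}
Distinct paths stay distinct when they are multiplied by $p$. So we may assume that $x$
is a reduced path, and we must find $p$ such that $xp$ is reduced.

Take a path $p_0$ from $i$ to $o$ with $1\le|p_0|\le n$. If $xp_0$ is reduced we are done.
Otherwise let $xp_1b$ be its shortest initial segment which is not reduced, $b$ being an
arrow. It ends with a marker $w_\nu b_\nu$, and $b=b_\nu$. By \eqref{eq:last} there is an
arrow $b'\ne b$ with the same source as $b$. Take a path $p_2$ from $t(b')$ to $o$ with
$|p_2|<n$, and put $p=p_1b'p_2$.

Suppose that $xp$ contains a marker $w_\lambda b_\lambda$. As $xp_1$ is reduced, the last
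arrow of this marker lies in $b'p_2$. Since $|w_\lambda|>n$, the occurrence of $w_\lambda$
contains the last position of $xp_1$. This is also the last position of $w_\nu$. By
overlap-freeness the two occurrences are the same. Then $b'=b_\lambda=b_\nu=b$, a
contradiction.
\end{proof}

\begin{lemma}
\label{lem:module}
If $0\ne x\in M_je_i$, then $xp\ne0$ for some $p\in\Pscr_i$.
\end{lemma}
\begin{proof}
Write $M_j=F/\Delta E$, where
\[
F=\bigoplus_{t(b)=j}\varepsilon_bE,\qquad\varepsilon_bE\cong e_{s(q_b)}E,\qquad
\Delta=\sum_{t(b)=j}\varepsilon_bq_b .
\]
Grade $F$ by $\deg\varepsilon_b=-|q_b|$. Then $\Delta$ has degree $0$, and $F$ lives in
degrees $\ge-n$. We may assume that $x$ is homogeneous.

Suppose first that $\deg x\ge0$. Fix $c\ne\alpha$ with $t(c)=j$. Let $Z\subset F_{\ge0}$
be spanned by those elements $\varepsilon_by$ of non-negative degree, with $y$ a reduced
path, for which either $b\ne c$, or $b=c$ and $y$ does not begin with $q_c$. For $b=c$ we
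have $|y|\ge|q_c|$, so $Z$ is a submodule. We saw that left multiplication by $q_c$ is
injective on $e_jE$, so $F_{\ge0}=Z\oplus\Delta E$. Thus $(M_j)_{\ge0}$ is isomorphic to
a submodule of $F$. Lemma~\ref{lem:escape} gives a path $p$ to $o$ with $1\le|p|\le2n$ and
$xp\ne0$.

Now suppose that $\deg x<0$. We claim that $xa\ne0$ for some arrow $a$. In negative
degrees $M_j$ is equal to $F$, so we may regard $x$ as an element of $F$. The paths
involved in $x$ have length less than $n$, and the markers have length greater than $n$.
Hence $xa\ne0$ in $F$ for every arrow $a$ with source $i$. If $xa$ vanishes in $M_j$, then
it is a non-zero scalar multiple of $\Delta$. In that case every $q_b\in\Qscr_j$ ends with
$a$, which means that $a$ is the only arrow with target $j$. If this happened for every
arrow with source $i$, there would be just one such arrow, and it would be neither
splitting nor merging. This proves the claim.

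After at most $n$ applications of the claim we reach a non-zero element of degree $0$, to
which the first case applies. The path obtained in this way has length at most $3n$.
\end{proof}

\subsection{Completion of proof}
The implication (1)$\Rightarrow$(2) of Theorem A is Proposition~\ref{prop:necessary}.

Assume (2). We have just constructed a marking of degree $N$ for every sufficiently large
multiple $N$ of the period. By Theorem~\ref{thm:marking} the superpotential
\[
W=\sum_{j\in Q_0}\ \sum_{p\in\Pscr_j^+}\ \sum_{q\in\Qscr_j}p\,m_p\,n_q\,q
\]
is good. It is a sum of cycles of length $N$, so (3) holds.

Assume (3), and take a good $W$ with $N\ge3$. Its completed Jacobi algebra has quiver $Q$,
and it is $3$-Calabi-Yau by Theorem~\ref{thm:cy}. So (1) holds. \qed

\begin{remark}
The superpotential $W$ is defined over $\ZZ$ and does not depend on $k$. Its
uncompleted Jacobi algebra is a graded $3$-Calabi-Yau algebra with quiver $Q$. Conversely,
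the proof of Proposition~\ref{prop:necessary} applies without change to graded algebras.
So the quivers of graded $3$-Calabi-Yau algebras are the same as those of complete ones.
\end{remark}

\section{Generic superpotentials and contractions}
\label{sec:further}
\subsection{Proof of Theorem B}
\label{sec:generic}
By Lemma~\ref{lem:open} the good elements of $\Pot_N(Q)$ form a countable intersection of
open sets. By Theorem A all of these open sets are non-empty. The second assertion is
Lemma~\ref{lem:higher}. \qed

\medskip

Theorem B concerns superpotentials without terms of small order. On some quivers there are
no such terms to omit. Let $Q^{(N)}$ be the quiver with vertices $Q_0\times\ZZ/N\ZZ$ and
with an arrow $(s(a),r)\to(t(a),r+1)$ for each arrow $a$ of $Q$ and each $r$. For $N\ge3$
it has no loops or $2$-cycles.

We say that a property holds for a \emph{very general} formal superpotential if it holds
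outside the zero sets of countably many non-zero polynomials, each involving finitely many
coefficients.

\begin{corollary}
\label{cor:cover}
Assume that $k$ is uncountable. Let $Q$ be admissible and let $N$ be a sufficiently large
multiple of its period. Then a very general formal superpotential on $Q^{(N)}$ is good, and
it is non-degenerate in the sense of \cite{DWZ}.
\end{corollary}
\begin{proof}
Let $W$ be as in Theorem A(3), and let $\widetilde W$ be the sum of the $N$ lifts to
$Q^{(N)}$ of each cycle in $W$. Lifting of paths gives isomorphisms of complexes
$e_i\Gamma(W)\cong e_{(i,r)}\Gamma(\widetilde W)$, so $\widetilde W$ is good. Every cycle
of $Q^{(N)}$ has length divisible by $N$. Hence a very general formal superpotential on
$Q^{(N)}$ is good by Lemmas~\ref{lem:open} and~\ref{lem:higher}. On any quiver without
loops or $2$-cycles a very general formal superpotential is non-degenerate
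\cite[Cor.\ 7.4]{DWZ}.
\end{proof}

This may be compared with \cite{CT}, where the Golod-Shafarevich inequality is used to find
quivers on which every Jacobi algebra is infinite dimensional.

\subsection{Proof of Theorem C}
\label{sec:contraction}
Let $Q'$ be obtained from $Q$ by adding a vertex $o$, arrows $x_i:i\to o$ and $y_i:o\to i$
for each $i\in Q_0$, and four loops $x_o$, $y_o$, $f$, $g$ at $o$. We call these arrows
\emph{new} and give them degree $1$. The arrows of $Q$ get a degree $\omega$, which will be
chosen in a moment. For all vertices of $Q'$, including $o$, put
\[
\Pscr_i=\{x_i\},\qquad\Qscr_j=\{y_j\}.
\]
We need a marker $m_a=m_{ax_{t(a)}}$ for every arrow $a$ of $Q'$, and a marker
$n_j=n_{y_j}$ for every vertex $j$ of $Q'$.

Apply Lemma~\ref{lem:code} to the quiver formed by the loops $f$ and $g$, with $\alpha=f$
and with $K$ the number of markers. It gives a constant $C$, which does not depend on
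$\omega$. Take $\omega=2C+3$. Choose the markers to be an overlap-free family of words in
$f$ and $g$ with
\[
|n_j|=C,\qquad|m_a|=C\quad(a\in Q_1),\qquad|m_a|=\omega+C-1\quad(\text{$a$ new}).
\]
Then
\[
u_j=\sum_{s(a)=j}a\,x_{t(a)}\,m_a,\qquad v_j=n_j\,y_j
\]
are homogeneous of degrees $\omega+C+1$ and $C+1$. So (M0) and (M1) hold, with
$N=\omega+2C+2$.

The markers involve only $f$ and $g$. So a reduced path stays reduced when it is multiplied
by some $y_j$ on the left or by some $x_i$ on the right. This gives (M2), and (M3) for $E$.
The module $M_j=e_oE/y_jE$ has a basis consisting of the reduced paths with source $o$
which do not begin with $y_j$. If such a path has target $i$, then its product with $x_i$
is again such a path. This gives (M3) for $M_j$.

By Theorem~\ref{thm:marking} the superpotential $W_1=\sum_ju_jv_j$ is good. Every cycle in
$W_0$ has degree at least $2\omega>N$. So $W=W_1+W_0$ is good by Lemma~\ref{lem:higher}.
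All cycles in $W_1$ pass through $o$. Therefore the quotient of $\widehat\Gamma(W)$ by the
closed ideal generated by $e_o$ is $\widehat\Gamma(W_0)$. Taking $H^0$ and using
Theorem~\ref{thm:cy} gives the last assertion of Theorem C. \qed

\appendix
\section{Overlap-free families of paths}
\label{app:overlap}
Codes without overlaps are classical for words in an alphabet \cite{Le}. We need a version
for paths in which the targets and the lengths are prescribed.

\begin{lemma}
\label{lem:code}
Let $Q$ be a strongly connected quiver of period $\pi$, let $\alpha$ be a merging arrow
with source $o$, and let $K\ge1$. There is a constant $C$ with the following property. Let
$i_1,\dots,i_K$ be vertices, and let $\ell_1,\dots,\ell_K\ge C$ be integers such that
$\ell_\nu$ is congruent modulo $\pi$ to the lengths of the paths from $o$ to $i_\nu$. Then
there is an overlap-free family $w_1,\dots,w_K$, where $w_\nu$ is a path of length
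$\ell_\nu$ from $o$ to $i_\nu$ which begins with $\alpha$.
\end{lemma}
\begin{proof}
Let $n$ be the number of vertices. The lengths of the cycles at $o$ form a semigroup which
generates $\pi\ZZ$, and one of these cycles begins with $\alpha$. So there is $L_0\ge1$
such that every multiple of $\pi$ which is at least $L_0$ is the length of a cycle at $o$
beginning with $\alpha$.

Let $\gamma$ be a simple cycle at $o$. Since $Q$ has a merging arrow, it has an arrow which
does not lie on $\gamma$. Let $\gamma'$ be a cycle at $o$ containing such an arrow. The
cycles
\[
\theta_\nu=\gamma^\nu\gamma'\gamma^{K-\nu}\qquad(1\le\nu\le K)
\]
have a common length $L_1$. They are distinct, because the first arrow which is not on
$\gamma$ occurs in different positions. Put $L=L_0+L_1+n$ and $C=2L$.

Every vertex is the target of an arrow other than $\alpha$. So there is a path of length
$\ell_\nu-L$ which avoids $\alpha$ and ends at $i_\nu$. Precede it by a shortest path from
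$t(\alpha)$ to its source. Such a shortest path avoids $\alpha$ and has length less than
$n$. We obtain a path $\tau_\nu$ from $t(\alpha)$ to $i_\nu$ which avoids $\alpha$ and
satisfies
\[
L\le\ell_\nu-L\le|\tau_\nu|\le\ell_\nu-L+n-1 .
\]
The integer $\ell_\nu-|\theta_\nu\alpha\tau_\nu|$ is divisible by $\pi$ and is at least
$L_0$. Let $\phi_\nu$ be a cycle at $o$ of this length which begins with $\alpha$, and put
\[
w_\nu=\sigma_\nu\tau_\nu,\qquad\sigma_\nu=\phi_\nu\theta_\nu\alpha .
\]
Then $w_\nu$ has length $\ell_\nu$. Its initial part $\sigma_\nu$ begins and ends with
$\alpha$ and has length at most $L$.

Suppose that in some path an occurrence of $w_\lambda$ starts inside an occurrence of
$w_\nu$. As $\tau_\nu$ avoids $\alpha$, it starts inside $\sigma_\nu$. Since
$|\sigma_\lambda|\le L\le|\tau_\nu|$, the last arrow of $\sigma_\lambda$ lies inside
$w_\nu$. This arrow is $\alpha$, so it lies inside $\sigma_\nu$. If it came before the last
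arrow of $\sigma_\nu$, then the latter would lie inside $\tau_\lambda$, because
$|\sigma_\nu|\le L\le|\tau_\lambda|$. That is impossible, as $\tau_\lambda$ avoids
$\alpha$. Thus $\sigma_\lambda$ and $\sigma_\nu$ end in the same position. It follows that
$\theta_\lambda=\theta_\nu$. So $\lambda=\nu$, and the two occurrences coincide.
\end{proof}

\end{document}
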